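\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\DeclareMathOperator{\Orb}{\overline{Orb}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\eu}{eu}
\renewcommand{\P}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\G}{\mathbf G}
\newcommand{\Z}{\mathbf Z}
\newcommand{\g}{\mathfrak g}

\title{A counting formula for every cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the equivariant class of the orbit closure of every cubic surface. This removes the genericity hypothesis from the counting formula of Deopurkar, Patel, and Tseng. For example, the orbit of a smooth cubic surface $X$ with $e$ Eckardt points has degree $(96120-1560e)/|\Aut X|$. We also find the boundary of every orbit of maximal dimension, and deduce exactly which families are good in the sense of their formula.
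\end{abstract}

\maketitle

\section{Introduction}

Deopurkar, Patel, and Tseng \cite{DPT} proved that a \emph{general} cubic surface occurs
\begin{equation}\label{eq:dpt}
1080\int_B \left(v_1^2v_2-v_1v_3+9v_4\right)
\end{equation}
times in a \emph{good} family $\pi\colon\mathcal X\to B$ over a proper $4$-dimensional base. Here the $v_i$ are the Chern classes of $(\pi_*\omega_\pi^{-1})^\vee$; in degree $4$ the dual makes no difference. Many of the cubic surfaces one would like to count are not general. For instance, how many hyperplane sections of a general cubic threefold are isomorphic to
\begin{enumerate}
\item[(A)] the Fermat cubic?
\item[(B)] the Clebsch cubic?
\item[(C)] a given general cubic surface with one node?
\end{enumerate}
The answers are $55$, $321$, and $31320$. They come from a formula that applies to each individual surface.

Let $V$ be a $4$-dimensional vector space and set $W=\Sym^3V^\vee\otimes\det V$. A cubic surface $X$ determines a $\GL V$-orbit in $W$. We write $\Orb(X)$ for its closure and $\partial\Orb(X)$ for the complement of the orbit in the closure. The equivariant class $[\Orb(X)]$ is a polynomial in the classes $v_i=c_i(V)$, of degree $4$ precisely when $\Aut X$ is finite. In that case $\int_B[\Orb(X)]$ counts the fibers isomorphic to $X$ with multiplicity, provided that they are finite in number and no fiber lies in $\partial\Orb(X)$.

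If $\Aut X$ is finite, then $X$ has at worst Du Val singularities. We attach the following numbers to it:
\begin{itemize}
\item $a_n$ and $d_4$, the numbers of singular points of types $A_n$ and $D_4$;
\item $e$, the number of \emph{Eckardt points}, that is, smooth points lying on three lines of $X$;
\item $\ell_0$, the number of lines of $X$ containing no singular point;
\item $\ell_1$, the number of lines of $X$ containing one $A_1$ point and no other singular point;
\item $\tau$, the number of smooth points $p$ whose tangent plane cuts $X$ in a line and a smooth conic that are tangent at $p$.
\end{itemize}
Define four classes by
\begin{align*}
\Theta_1&=20(v_1^2v_2-v_1v_3+9v_4), &
\Theta_3&=-40(v_1^4-4v_1^2v_2+5v_1v_3),\\
\Theta_2&=36(v_1^2v_2-v_1v_3+25v_4), &
\Theta_4&=-4(16v_1^4-65v_1^2v_2+129v_1v_3-225v_4).
\end{align*}

\begin{theorem}\label{thm:main}
For every cubic surface $X$ with finite automorphism group, smooth or singular,
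\begin{equation}\label{eq:main}
|\Aut X|\cdot[\Orb(X)]=\tau\,\Theta_1+(e-d_4)\,\Theta_2+(\ell_1-a_4)\,\Theta_3+\Big(\tbinom{a_1}{2}-a_3\Big)\Theta_4,
\end{equation}
and
\begin{equation}\label{eq:tau}
\tau=2\ell_0-3e-\tbinom{a_1}{2}-a_3-3d_4.
\end{equation}
In particular, if $X$ is smooth, then
\[
|\Aut X|\cdot[\Orb(X)]=1080(v_1^2v_2-v_1v_3+9v_4)-24e\,(v_1^2v_2-v_1v_3-15v_4).
\]
\end{theorem}

The right side of \eqref{eq:main} depends only on the singularities of $X$ and on $e$; see Table~\ref{tab:finite}. Formula \eqref{eq:dpt} is the case of a smooth surface with no automorphisms and no Eckardt points. Our proof does not use it. We also treat all the remaining surfaces.

\begin{theorem}\label{thm:infinite}
If $\Aut X$ is infinite, then $[\Orb(X)]$ is given by Table~\ref{tab:duval} when $X$ has Du Val singularities, and by formula \eqref{eq:collapse} and Table~\ref{tab:rest} otherwise.
\end{theorem}

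\begin{table}[ht]
\centering
\begin{tabular}{lrrll}
\toprule
Singularities & $\ell_0$ & $\ell_1$ & $\tau$ & $|\Aut X|\cdot\deg\Orb(X)$\\
\midrule
none & 27 & 0 & $54-3e$ & $96120-1560e$\\
$A_1$ & 15 & 6 & $30-3e$ & $64920-1560e$\\
$2A_1$ & 7 & 8 & $13-3e$ & $39720-1560e$\\
$3A_1$ & 3 & 6 & $3-3e$ & $20520-1560e$\\
$4A_1$ & 3 & 0 & $0$ & $7320$\\
$A_2$ & 9 & 0 & $18-3e$ & $32040-1560e$\\
$A_2+A_1$ & 3 & 3 & $6-3e$ & $16440-1560e$\\
$A_2+2A_1$ & 1 & 2 & $1$ & $6840$\\
$A_3$ & 5 & 0 & $9-3e$ & $14800-1560e$\\
$A_3+A_1$ & 1 & 2 & $1$ & $4400$\\
$A_4$ & 2 & 0 & $4$ & $5200$\\
$D_4$ & 3 & 0 & $3$ & $1560$\\
\bottomrule
\end{tabular}
\medskip
\caption{Cubic surfaces with finite automorphism group. In the rows where $e$ does not appear, $e=0$.}
\label{tab:finite}
\end{table}

\begin{table}[ht]
\centering\small
\begin{tabular}{llllr}
\toprule
 & Equation & Singularities & Class & Degree\\
\midrule
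$Y_1$ & $x^2w+xz^2+y^2z$ & $D_5$ & $v_1\Theta_1/5$ & 1424\\
$Y_2$ & $x^2w+y^3+z^3$ & $D_4$ & $v_1\Theta_2/18$ & 840\\
$Y_3$ & $xyw+xz^2+y^2z$ & $A_4+A_1$ & $v_1\Theta_3/2$ & 3840\\
$Y_4$ & $xyw+(x+y)z^2$ & $A_3+2A_1$ & $v_1\Theta_4/2$ & 2440\\
$Y_5$ & $xyw+xz^2+y^3$ & $A_5+A_1$ & $27v_1K-12v_1^2R$ & 4560\\
$Y_6$ & $x^2w+xz^2+y^3$ & $E_6$ & $3v_1K$ & 1680\\
$Y_7$ & $xyw+xz^2+y^3+x^3$ & $A_5$ & $6v_1R$ & 1320\\
$S_{a,b}$ & $xyz+w^3+ax^2w+bx^3$ & & &\\
 & \quad $4a^3+27b^2\ne0$ & $2A_2$ & $54K/r$ & $7560/r$\\
 & \quad $4a^3+27b^2=0\neq a$ & $2A_2+A_1$ & $54K-18v_1R$ & 3600\\
 & \quad $a=b=0$ & $3A_2$ & $\big(216(v_3-v_1v_2)Q-76v_1K\big)/5$ & 1856\\
\bottomrule
\end{tabular}
\medskip
\caption{Du Val cubic surfaces with infinite automorphism group. Here $Q=v_1^3-4v_1v_2+5v_3$, $R=v_1^4-5v_1^2v_2+10v_1v_3+4v_2^2-25v_4$, and $K=(v_1v_2-v_3)(4v_2-v_1^2)-5v_1v_4$. The integer $r$ is $2$ if $b=0$, is $3$ if $a=0$, and is $1$ otherwise.}
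\label{tab:duval}
\end{table}

\subsection{Degree of the orbit closure}
The degree of the orbit closure in $\P^{19}$ is obtained from its class by substituting $v_i=\binom4i$. Aluffi and Faber found the corresponding degree for every plane curve \cite{AF}. Equivariant classes were computed by Lee, Patel, and Tseng for many plane quartics \cite{LPT}, where hyperflexes play the role that Eckardt points play here, and by Deopurkar for representations of $\GL_2$ \cite{Deo}. For a general cubic surface, the degree $96120$ was found numerically in \cite{BTW} and proved in \cite{DPT}. The latter paper asks how the class changes when the surface acquires singularities or Eckardt points. Theorems~\ref{thm:main} and~\ref{thm:infinite} answer this question.

A number of special degrees were known. When an orbit is a whole stratum of singular surfaces, it can be studied by the methods used to count singular hypersurfaces. See Coray and Vainsencher \cite{CV} for surfaces with a double line, and Hern\'andez and V\'azquez-Gallo \cite{HV} for several strata with isolated singularities. For Cayley's four-nodal cubic, Table~\ref{tab:finite} gives $7320/24=305$, in agreement with \cite{Vai,BTW}. For the Fermat cubic it gives $(96120-18\cdot1560)/648=105$, the degree of the fourth secant variety of the cubic Veronese threefold \cite{FH}. For the Clebsch cubic it gives $671$.

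\subsection{The orbit closure problem}
To use Theorem~\ref{thm:main} in a family, one has to know the boundary of the orbit. Several non-containments are proved in \cite{DPT}, and Sukarto \cite{Suk} studies containments among non-normal surfaces. The following theorem describes the whole boundary.

\begin{theorem}\label{thm:boundary}
Suppose that $\Aut X$ is finite. The irreducible components of $\partial\Orb(X)$ are the orbit closures of the following surfaces:
\begin{enumerate}
\item $Y_1$, if $\tau>0$;
\item $Y_2$, if $e+d_4>0$;
\item $Y_3$, if $\ell_1+a_4>0$;
\item $Y_4$, if $a_1\ge2$ or $a_3>0$;
\item $Y_7$, if $a_3+a_4>0$;
\item $xyz+f(x,0,w)$, whenever $X$ has an equation $xyz+f(x,z,w)$ with $f(0,0,1)\ne0$.
\end{enumerate}
\end{theorem}

The last case occurs exactly when $X$ has an $A_2$ point.

By definition \cite{DPT}, a family is \emph{good} if no fiber lies in $\partial\Orb(X)$, for all $X$ in some dense open set. Call a point of a cubic surface \emph{bad} if it is a triple point, or if it is a double point, not of type $D_4$, whose tangent cone is a double plane. The bad Du Val points are $D_5$ and $E_6$.

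\begin{corollary}\label{cor:good}
A family of cubic surfaces is good if and only if no fiber has a bad point.
\end{corollary}

\subsection{Further remarks}
Our results also sharpen the count of general surfaces.

\begin{corollary}\label{cor:degree}
Consider a family of cubic surfaces over a proper $4$-dimensional variety $B$, with semistable general fiber. Let $\mu$ be the rational map from $B$ to the GIT moduli space.
\begin{enumerate}
\item If only finitely many fibers have a bad point, then $\deg\mu$ is at most \eqref{eq:dpt}, with equality if and only if there are none.
\item If no fiber has a bad point or a $D_4$ point, then $\deg\mu=25920\int_Bv_4$.
\item If every fiber is semistable, then $\deg\mu$ is divisible by $51840$.
\end{enumerate}
\end{corollary}

It is asked in \cite{DPT} whether a good family can have $\deg\mu=1080$. We do not settle this, but by (2) such a family must have a fiber with a $D_4$ point.

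\subsection{Method and organization}
Determining an equivariant class from its restrictions to stabilizers is Rim\'anyi's method of restriction equations \cite{Rim}. The isotrivial families of \cite{DPT} use this idea at $Y_2$, $Y_3$, $Y_4$, and $S_{0,0}$, which lie outside a general orbit closure and so give vanishing conditions. We compute the restriction also at points that lie \emph{on} the orbit closure. The answer is a signed count of flags in $\P^3$ (Proposition~\ref{prop:count}).

Section~\ref{sec:prelim} contains background and this counting principle. In Section~\ref{sec:test} we count the flags, and in Section~\ref{sec:class} we prove Theorem~\ref{thm:main}. Section~\ref{sec:boundary} proves Theorem~\ref{thm:boundary} and the corollaries. Section~\ref{sec:infinite} proves Theorem~\ref{thm:infinite}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
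The ground field is algebraically closed of characteristic zero. Set $G=\GL V$, with Lie algebra $\g$. Scalars act on $W$ with weight $1$. Hence the stabilizer of a non-zero $F\in W$ maps isomorphically onto the group $\Aut X$ of projective automorphisms of the surface $X=\{F=0\}$. We often use the same letter for a surface and its equation.

Let $x,y,z,w$ be coordinates on $V$, and let $t_1,\dots,t_4$ be the characters of the diagonal torus on $V$. The equivariant Chow ring \cite{EG} is $A_G^*(W)=\Z[v_1,\dots,v_4]$, where $v_i$ is the $i$-th elementary symmetric function of the $t_j$. A monomial $m=x^ay^bz^cw^d$ in $W$ has weight
\[
[m]=v_1-(at_1+bt_2+ct_3+dt_4).
\]
We identify a diagonal one-parameter subgroup $\lambda$ with its vector of weights on $V$. Restricting a class $\Theta$ to $\lambda$ amounts to evaluating it at $t=\lambda$, and we write $\Theta(\lambda)$ for the resulting number. The value at $(1,1,1,1)$ is the degree.

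\subsection{Singular cubic surfaces}\label{sec:classification}
Consider the surface $xq(y,z,w)+f(y,z,w)$, which is singular at $p=[1:0:0:0]$. Its lines through $p$ correspond to the points of $\{q=f=0\}\subset\P^2$. We use the following results of Bruce and Wall \cite{BW}.
\begin{enumerate}
\item[(S1)] If $q$ has rank $3$, then $p$ has type $A_1$. If moreover $q\nmid f$, then each point of multiplicity $m\ge2$ of $\{q=f=0\}$ gives one further singular point, of type $A_{m-1}$, on the corresponding line. There are no other singular points.
\item[(S2)] Suppose that $q$ has rank $2$. Let $m\le m'$ be the orders of vanishing of $f$ on the two lines of $q=0$ at their common point. Then $p$ has type $A_2$ if $m=0$, and type $A_{m'+2}$ if $m=1$ and $m'\le3$. Otherwise it is not isolated.
\item[(S3)] If $q$ has rank $1$, then $p$ has type $D_4$, $D_5$, or $E_6$ according as $f$ has three, two, or one distinct zeros on the line $q=0$. If $f$ vanishes on this line, then $p$ is not isolated.
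\end{enumerate}

We also use the classification of cubic surfaces and their automorphism groups \cite{BW,Sak,CP}. The Du Val surfaces with infinite automorphism group are those of Table~\ref{tab:duval}. The identity component of the group is $\G_m$ for $Y_1,\dots,Y_4$ and for $S_{a,b}$ with $(a,b)\ne(0,0)$, and it is $\G_a$ for $Y_7$. These orbits have codimension $5$. The orbits of $Y_5$, $Y_6$, and $S_{0,0}$ have codimension $6$. All other Du Val surfaces have the singularity types of Table~\ref{tab:finite}. The surfaces that are not Du Val are listed in Table~\ref{tab:rest}. They consist of the cones and five further orbits, and together they form a set of codimension $6$.

We have $S_{a,b}\cong S_{a',b'}$ if and only if $(a',b')=(s^2a,s^3b)$ for some $s\ne0$. Indeed, for $(a,b)\neq(0,0)$ the tangent cones at the two $A_2$ points are $xz=0$ and $xy=0$. They determine the line $y=z=0$ and its point $x=0$, and the surface cuts this line in $w^3+ax^2w+bx^3$.

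\subsection{Restrictions and slices}
For a representation $N$ of a torus, let $\eu(N)$ be the product of its weights. We use two standard facts.
\begin{enumerate}
\item[(R1)] If $Y\notin\Orb(X)$, then $[\Orb(X)]$ restricts to zero on every torus fixing $Y$.
\item[(R2)] On a torus fixing $Y$, the class $[\Orb(Y)]$ restricts to $\eu(W/\g Y)$.
\end{enumerate}
The next lemma is the elementary part of Luna's slice construction.

\begin{lemma}\label{lem:slice}
Suppose that the identity component $H$ of the stabilizer of $Y\in W$ is reductive. Let $N$ be an $H$-stable complement to $\g Y$ in $W$. There is an $H$-stable open set $N^\circ\subset N$, containing every $n$ with $0\in\overline{Hn}$, such that the following holds for every $X$. The scheme
\[
Z_X=\{n\in N^\circ : Y+n\in\Orb(X)\}
\]
is reduced, and its components have the same codimension as $\Orb(X)$. They are the closures of the $H$-orbits in $N^\circ$ along which $Y+n\cong X$. The class $[\Orb(X)]$ pulls back to $[Z_X]\in A^*_H(N^\circ)$.
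\end{lemma}

\begin{proof}
The equivariant map $G\times^HN\to W$ given by $(g,n)\mapsto g(Y+n)$ has bijective differential at $(1,0)$. Its \'etale locus is therefore $G\times^HN^\circ$ for an $H$-stable open neighborhood $N^\circ$ of $0$. Such a neighborhood contains every orbit with $0$ in its closure. \'Etale pull-back preserves reducedness, codimension, closures, and fundamental classes. Finally, the preimage of an orbit under an equivariant \'etale map is a finite union of orbits of the same dimension.
\end{proof}

\subsection{Counting flags}
Suppose now that $H$ is the image of an injective homomorphism $\lambda\colon\G_m\to G$. Decompose $W=W^-\oplus W^0\oplus W^+$ by the sign of the weight, and decompose $N$ and $\g$ likewise. Let $L$ be the centralizer of $\lambda$, let $U^\pm$ be the unipotent group with Lie algebra $\g^\pm$, and set $P^\pm=LU^\pm$. For a surface $X$ with equation $F$, define
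\[
\Phi^\pm(X)=\{P^\pm g\in P^\pm\backslash G : gF\in LY+W^\pm\}.
\]
A coset $P^\pm g$ is a partial flag in $V$. It belongs to $\Phi^\pm(X)$ when the equation of $X$, in coordinates adapted to the flag, lies in $LY+W^\pm$. Let $L_Y$ be the stabilizer of $Y$ in $L$, and set $c=[L_Y:H]$.

\begin{proposition}\label{prop:count}
Suppose that $\Aut X$ is finite.
\begin{enumerate}
\item We have $Y\in\Orb(X)$ if and only if $\Phi^+(X)$ or $\Phi^-(X)$ is non-empty.
\item The sets $\Phi^\pm(X)$ are finite, and $\Phi^\pm(X)$ is empty if $N^\pm=0$. Moreover,
\[
|\Aut X|\cdot[\Orb(X)](\lambda)=c\cdot\eu(N)\cdot\big(|\Phi^+(X)|-|\Phi^-(X)|\big).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Here $\dim N=5$, so $Z_X$ is a reduced curve. An $H$-orbit has $0$ in its closure exactly when it lies in $N^+$ or $N^-$. Thus the components of $Z_X$ through $0$ are the closures of the orbits in $N^\pm$ that represent $X$.

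Let $C$ be such a component, and let $r$ be the order of the stabilizer of its general point. Then $C$ is the image of a finite birational map from $\A^1$, on which $H$ acts with weight $\pm r$. Pushing forward the class of the origin shows that $[C]$ restricts to $\pm\eu(N)/r$ at $0$.

Set $\Sigma^\pm=\{g\in G:gF\in Y+N^\pm\}$. The group $H$ acts freely on $\Sigma^\pm$, and the non-empty fibers of the equivariant map $\Sigma^\pm\to N^\pm$ have $|\Aut X|$ elements. So exactly $|\Aut X|/r$ orbits in $\Sigma^\pm$ lie over $C$. Summing over $C$, we get
\[
|\Aut X|\cdot[\Orb(X)](\lambda)=\eu(N)\big(|H\backslash\Sigma^+|-|H\backslash\Sigma^-|\big).
\]
We also see that $Y\in\Orb(X)$ if and only if $\Sigma^+\cup\Sigma^-$ is non-empty.

It remains to show that $|H\backslash\Sigma^\pm|=c\,|\Phi^\pm(X)|$. The map
\[
U^\pm\times N^\pm\longrightarrow Y+W^\pm,\qquad (u,n)\longmapsto u(Y+n),
\]
is an $H$-equivariant map of affine spaces whose weights are all positive or all negative. Its differential at $(1,0)$ is bijective, because the Lie algebra of the stabilizer of $Y$ has weight zero. By the graded Nakayama lemma, the map is an isomorphism. Therefore
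\[
H\backslash\Sigma^\pm=HU^\pm\backslash\{g:gF\in Y+W^\pm\}.
\]
The quotient of the same set by $L_YU^\pm$ is $\Phi^\pm(X)$, and $HU^\pm$ has index $c$ in $L_YU^\pm$.
\end{proof}

\section{Test surfaces}\label{sec:test}

Throughout this section, $\Aut X$ is finite. We apply Proposition~\ref{prop:count} to $Y_1,\dots,Y_4$, with the following data.
\begin{center}
\begin{tabular}{llllrr}
\toprule
 & $\lambda_i$ & $(v_1,v_2,v_3,v_4)$ & Weights of $N_i$ & $\eu(N_i)$ & $c_i$\\
\midrule
$Y_1$ & $(3,2,1,-1)$ & $(5,5,-5,-6)$ & $2,4,5,6,8$ & $1920$ & $1$\\
$Y_2$ & $(2,1,1,-1)$ & $(3,1,-3,-2)$ & $2,4,4,6,-1$ & $-192$ & $6$\\
$Y_3$ & $(2,1,0,-1)$ & $(2,-1,-2,0)$ & $2,3,4,5,-4$ & $-480$ & $1$\\
$Y_4$ & $(1,1,0,-1)$ & $(1,-1,-1,0)$ & $2,3,4,-2,-2$ & $96$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
The weights of $N_i$ are found by removing the $15$ weights of $\mathfrak{sl}(V)$ from the $20$ weights of $W$. We check the indices $c_i$ below. The flag fixed by $P^+$ is part of
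\[
[1:0:0:0]\in\{z=w=0\}\subset\{w=0\},
\]
and the flag fixed by $P^-$ is part of $[0:0:0:1]\in\{x=y=0\}\subset\{x=0\}$.

\subsection{The surface $D_5$}
For $Y_1$, the group $L$ is the diagonal torus. Scaling the coordinates by $(\alpha,\beta,\gamma,1)$ preserves the surface when $\alpha=\gamma^2$ and $\beta^2=\gamma^3$. This group is connected, so $c_1=1$.

\begin{proposition}\label{prop:Y1}
For $Y_1$, we have $|\Phi^+(X)|=\tau$ and $|\Phi^-(X)|=0$.
\end{proposition}

\begin{proof}
The space $W^0$ is spanned by the three monomials of $Y_1$, and $W^-$ is spanned by $x^3$, $x^2y$, $x^2z$, $xy^2$, $xyz$, $y^3$. So $F\in LY_1+W^+$ if and only if $x^2w$ appears in $F$ and
\[
F(x,y,z,0)=z(\alpha xz+\beta y^2+\gamma yz+\delta z^2),\qquad\alpha\beta\ne0.
\]
This says that $[1:0:0:0]$ is a smooth point with tangent plane $w=0$, and that this plane cuts $X$ in the line $z=w=0$ and a smooth conic tangent to the line at that point. The point determines the flag. Finally, $N_1^-=0$.
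\end{proof}

\subsection{The surface $D_4$}
For $Y_2$, a flag consists of a point and a plane. The group $L_{Y_2}$ maps onto the permutation group of the roots of $y^3+z^3$. The kernel consists of the scalings $(\alpha,\beta,\beta,1)$ with $\alpha^2=\beta^3$, and is connected. So $c_2=6$.

\begin{proposition}\label{prop:Y2}
For $Y_2$, we have $|\Phi^+(X)|=e$ and $|\Phi^-(X)|=d_4$.
\end{proposition}

\begin{proof}
The orbit $LY_2$ consists of the forms $\alpha x^2w+g(y,z)$, where $\alpha\ne0$ and $g$ has distinct roots. The space $W^+$ is spanned by the monomials divisible by $w$ other than $x^2w$. So $F\in LY_2+W^+$ means that $[1:0:0:0]$ is an Eckardt point with tangent plane $w=0$.

We have $W^-=x\Sym^2\langle x,y,z\rangle$. By (S3), $F\in LY_2+W^-$ means that $[0:0:0:1]$ is a $D_4$ point with tangent cone $x^2=0$.
\end{proof}

\subsection{The surface $A_4+A_1$}
For $Y_3$, the group $L$ is again the diagonal torus. The scalings that preserve the surface are $(\gamma^3,\gamma^2,\gamma,1)$, so $c_3=1$.

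\begin{proposition}\label{prop:Y3}
For $Y_3$, we have $|\Phi^+(X)|=\ell_1$ and $|\Phi^-(X)|=a_4$.
\end{proposition}

\begin{proof}
The space $W^0$ is spanned by the three monomials of $Y_3$. The space $W^-$ is spanned by $xy^2$, $xyz$, $y^3$, and the monomials divisible by $x^2$. So $F\in LY_3+W^+$ if and only if $F=xq(y,z,w)+f(y,z,w)$, where $q=0$ is a smooth conic through $[1:0:0]$ with tangent line $w=0$, and $f$ has a simple zero on the conic at that point. By (S1), the flag consists of an $A_1$ point, a line of $X$ through it that contains no other singular point, and the plane touching the tangent cone along the line. There are $\ell_1$ such flags.

Similarly, $F\in LY_3+W^-$ if and only if $F=wx(\alpha y+\beta x)+f(x,y,z)$ with $\alpha\ne0$, where $xz^2$ and $y^2z$ appear in $f$ but $z^3$ and $yz^2$ do not. By (S2), this means that $[0:0:0:1]$ is an $A_4$ point, that $x=y=0$ is the singular line of its tangent cone, and that $x=0$ is the component on which $f$ vanishes to order $2$. Each $A_4$ point gives exactly one flag.
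\end{proof}

\subsection{The surface $A_3+2A_1$}
For $Y_4$, the group $L_{Y_4}$ maps onto the permutation group of the roots of $xy$. The kernel consists of the scalings $(\gamma^2,\gamma^2,\gamma,1)$, so $c_4=2$.

\begin{proposition}\label{prop:Y4}
For $Y_4$, we have $|\Phi^+(X)|=\binom{a_1}2$ and $|\Phi^-(X)|=a_3$.
\end{proposition}

\begin{proof}
The orbit $LY_4$ consists of the forms $wq(x,y)+z^2l(x,y)$ such that $ql$ has three distinct roots. We have
\[
W^+=\langle x,y\rangle\langle zw,w^2\rangle\oplus\Sym^3\langle z,w\rangle,\qquad
W^-=z\Sym^2\langle x,y\rangle\oplus\Sym^3\langle x,y\rangle.
\]
A flag for $P^+$ consists of a line and a plane. If $F\in LY_4+W^+$, then the singular points on the line $z=w=0$ are the two roots of $q$, and both have type $A_1$. Conversely, suppose that $[1:0:0:0]$ and $[0:1:0:0]$ are $A_1$ points. Then
\[
F=xy\,h(z,w)+xq_1(z,w)+yq_2(z,w)+g(z,w),
\]
where $h\ne0$ divides neither $q_1$ nor $q_2$. The plane $h=0$ is the only one that completes the line to a flag in $\Phi^+(X)$. So $\Phi^+(X)$ is in bijection with the unordered pairs of $A_1$ points.

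A flag for $P^-$ consists of a point and a line. By (S2), $F\in LY_4+W^-$ means that $[0:0:0:1]$ is an $A_3$ point whose tangent cone is singular along $x=y=0$.
\end{proof}

\subsection{The surfaces $2A_2$}
One more relation holds for every $X$.

\begin{proposition}\label{prop:v22}
The coefficient of $v_2^2$ in $[\Orb(X)]$ is zero.
\end{proposition}

\begin{proof}
The surfaces $S_{a,b}$ give infinitely many orbits of dimension $15$. Since $\dim\partial\Orb(X)\le15$, one of them lies outside $\Orb(X)$. It is fixed by $\lambda_0=(0,1,-1,0)$, where $v_2=-1$ and $v_1=v_3=v_4=0$. Now apply (R1).
\end{proof}

\section{The equivariant orbit class}\label{sec:class}

\subsection{Proof of \eqref{eq:main}}
Substituting the values of the $v_j$ from Section~\ref{sec:test}, we find that $\Theta_i(\lambda_j)=0$ for $i\ne j$, and that
\[
\Theta_1(\lambda_1)=1920,\quad\Theta_2(\lambda_2)=-1152,\quad\Theta_3(\lambda_3)=-480,\quad\Theta_4(\lambda_4)=192.
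\]
That is, $\Theta_i(\lambda_i)=c_i\eu(N_i)$. In particular, the $\Theta_i$ form a rational basis of the $4$-dimensional space of quartic classes with no $v_2^2$ term. By Proposition~\ref{prop:v22}, the class $|\Aut X|\cdot[\Orb(X)]$ lies in this space. By Proposition~\ref{prop:count}, its coefficient on $\Theta_i$ is the number $|\Phi^+(X)|-|\Phi^-(X)|$ for $Y_i$. Propositions~\ref{prop:Y1}--\ref{prop:Y4} give these numbers. \qed

\subsection{Proof of \eqref{eq:tau}}
We count in two ways the pairs $(\Lambda,p)$, where $\Lambda$ is a line of $X$, the point $p\in\Lambda$ is a smooth point of $X$, and the tangent plane at $p$ cuts $X$ in $\Lambda+C$ with $C\cap\Lambda=2p$ as schemes.

The conics residual to a line $\Lambda$ cut out a linear system of degree $2$ on it. The base points of this system are the singular points of $X$ on $\Lambda$. If it has a member $2p$ with $p$ smooth, then it has no base points. Conversely, if it has no base points, then it is a pencil with exactly two members of the form $2p$. So there are $2\ell_0$ pairs.

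There are $\tau$ pairs in which $C$ is smooth, and $3e$ in which $C$ consists of two distinct lines. In the remaining pairs, $C=2\Lambda'$. Choose coordinates in which the plane is $w=0$ and $\Lambda'$ is $z=w=0$. Then
\[
F\in wq(x,y)+z^2l(x,y)+W^+,
\]
with $W^+$ as in Proposition~\ref{prop:Y4}. The conditions that $\Lambda\ne\Lambda'$ and that $p$ is smooth say that $l\ne0$ and $l\nmid q$. The case in which $q$ has distinct roots accounts for $\binom{a_1}2$ pairs, by Proposition~\ref{prop:Y4}.

Otherwise we may take $l=x$ and $q=y^2$. Then $F=xq'(z,w)+f(y,z,w)$, where $w\nmid q'$ and the curve $f=0$ is smooth at $[1:0:0]$ with tangent line $w=0$. If $q'$ has rank $2$, then $[1:0:0:0]$ is an $A_3$ point and $\Lambda'$ is the singular line of its tangent cone. If $q'$ has rank $1$, then the point has type $D_4$, since type $D_5$ would force $X\cong Y_1$, and $\Lambda'$ is one of the three lines through it. Conversely, (S2) and (S3) show that every $A_3$ point and every line through a $D_4$ point arises in this way. Each arises once, because the plane is determined by the tangent line to $f=0$. This gives $a_3+3d_4$ further pairs. \qed

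\subsection{Numerical consequences}
The entries $\ell_0$ and $\ell_1$ of Table~\ref{tab:finite} come from the classical configurations of lines \cite{Cay,BW}. One can also recover them directly. The number $\ell_0$ counts those of the $27$ exceptional classes on the minimal resolution that are orthogonal to every $(-2)$-curve. By (S1), each $A_1$ point contributes $6-\sum(n+1)$ to $\ell_1$, where the sum runs over the other singular points $A_n$.

The degrees of $\Theta_1,\dots,\Theta_4$ are $1780$, $3780$, $1920$, and $1220$, which gives the last column. The three lines through an Eckardt point miss the singular locus, so $e=0$ when $\ell_0<3$. For type $4A_1$, the inequality $\tau\ge0$ forces $e=0$. For type $D_4$, the positivity of the degree does.

For the hyperplane sections of a cubic threefold, $B=\P^4$ and $V$ pulls back to $\Omega_{\P^4}(2)$, with total Chern class $1+3h+4h^2+2h^3+h^4$. So $\Theta_1$, $\Theta_2$, and $\Theta_3$ integrate to $780$, $1980$, and $1320$. The bundle of cubic forms on the hyperplanes is generated by the cubic forms in five variables. Hence a general threefold gives a section that misses the boundary of a given orbit and meets the orbit transversally. The Fermat, Clebsch, and general one-nodal cubics have $(e,|\Aut X|)=(18,648)$, $(10,120)$, and $(0,1)$. This gives the answers to (A), (B), and (C).

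\section{The orbit closure problem}\label{sec:boundary}

Proposition~\ref{prop:count} applies to every orbit of codimension $5$ except that of $Y_7$, whose stabilizer is not reductive. We study $Y_7$ inside the slice at a more degenerate surface.

\subsection{A quadric cone and a plane}\label{sec:cone}
Let $q=yw+z^2$ and $Y=xq$. Then
\[
\g Y=q\langle y,z,w\rangle\oplus x\Sym^2\langle y,z,w\rangle\oplus x^2\langle y,z,w\rangle
\]
has dimension $12$, and $H=\G_m\times\SO(q)$, where $\G_m$ is the subgroup $(1,0,0,0)$. As a slice we take
\[
N=\{f+ux^3 : f\in\Sym^3\langle y,z,w\rangle\text{ is harmonic for }q\}.
\]
We write its points as $(f,u)$. Restriction to the conic $q=0$ identifies the harmonic cubics with binary sextics. The factor $\G_m$ acts on $f$ with weight $1$ and on $u$ with weight $-2$. The points $(y^3,0)$ and $(y^3,1)$ represent $Y_5$ and $Y_7$. The subgroup $(-1,-1,0,1)$ of $H$ contracts both of them to $0$.

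\begin{lemma}\label{lem:null}
Suppose that $0\in\overline{H(f,u)}$ and that $X=xq+f+ux^3$ is a Du Val surface.
\begin{enumerate}
\item If $u=0$, then the singularities of $X$ are one $A_1$ point, and one $A_{m-1}$ point for each root of the sextic of multiplicity $m\ge2$.
\item If $u\ne0$, then the sextic has a root of multiplicity $m\ge4$, and $X$ has an $A_{m-1}$ point.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f\ne0$ since $X$ is irreducible, so (1) follows from (S1). Suppose that $u\ne0$. If $I$ is an invariant of binary sextics of degree $d>0$, then $I(f)^2u^d$ is $H$-invariant, so $I(f)=0$. By Hilbert's description of null forms, the sextic has a root of multiplicity $m\ge4$. Moving it to $y=z=0$, we get
\[
f=\alpha y^3+\beta y^2z+\gamma y(4z^2-yw).
\]
The three terms vanish on the conic to orders $6$, $5$, and $4$. The tangent cone of $X$ at $[0:0:0:1]$ is $y(x-\gamma y)=0$. On its two components, the terms not involving $w$ restrict to
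\[
xz^2+ux^3\qquad\text{and}\qquad 5\gamma yz^2+\beta y^2z+(\alpha+u\gamma^3)y^3.
\]
These vanish to orders $1$ and $m-3$ at $x=y=0$, so (S2) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:A5}
If $\Aut X$ is finite, then $Y_7\in\Orb(X)$ if and only if $a_3+a_4>0$.
\end{proposition}

\begin{proof}
Suppose that $Y_7\in\Orb(X)$. By Lemma~\ref{lem:slice}, the point $(y^3,1)$ lies in the closure of an orbit $H(f,u)$ representing $X$. Then $u\ne0$, and $0$ lies in the same closure. By Lemma~\ref{lem:null}, $X$ has a point of type $A_3$, $A_4$, or $A_5$. The last is impossible since $\Aut X$ is finite.

Conversely, suppose that $[0:0:0:1]$ is an $A_3$ or $A_4$ point with tangent cone $xy=0$. Absorb the multiples of $xy$ into $w$ and complete the square in $z$. By (S2), the equation becomes
\[
xyw+xz^2+ux^3+g(y,z),\qquad g=y(\alpha z^2+\beta yz+\gamma y^2),\quad(\alpha,\beta)\ne(0,0).
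\]
We may assume that $u\ne0$. Indeed, if $u=\alpha=0$, then $X\cong Y_3$. If $u=0$ and $\alpha\ne0$, we exchange the roles of $x$ and $y$; the new value of $u$ is zero only if $X\cong Y_4$.

Now substitute $y\mapsto sy$ and $z\mapsto z+s'y$, and adjust $w$. This replaces $g$ by $g(sy,z+s'y)$ and leaves the other terms unchanged. If $\alpha\ne0$, take $s=(s')^{-2}$ and let $s'\to\infty$. If $\alpha=0$, take $s'=s^{-2}$ and let $s\to0$. In both cases $g$ tends to a non-zero multiple of $y^3$, so the limit is isomorphic to $Y_7$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:boundary}}
The orbit $G/\Aut X$ is affine, so its boundary has pure dimension $15$. The orbits of dimension at most $14$ together form a set of dimension $14$, by Section~\ref{sec:classification}. Hence every boundary component is the closure of an orbit of dimension $15$. For $Y_1,\dots,Y_4$, the theorem follows from Proposition~\ref{prop:count}(1) and Section~\ref{sec:test}. For $Y_7$, it is Proposition~\ref{prop:A5}.

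For $S_{a,b}$ with $(a,b)\ne(0,0)$, apply Proposition~\ref{prop:count}(1) with $\lambda_0=(0,1,-1,0)$. Exchanging $y$ and $z$ interchanges $W^+$ and $W^-$, so it suffices to consider
\[
W^+=\langle yz^2\rangle\oplus z\Sym^2\langle x,z,w\rangle.
\]
The term $yz^2$ can be removed by adding a multiple of $z$ to $x$. Thus $S_{a,b}\in\Orb(X)$ if and only if $X$ has an equation $xyz+f(x,z,w)$ with $f(x,0,w)=w^3+ax^2w+bx^3$.

Finally, every surface in item (6) is isomorphic to some $S_{a,b}$, and we must check that $(a,b)\ne(0,0)$. Otherwise we may assume that $f(x,0,w)=w^3$. After absorbing the multiples of $xz$ into $y$, the equation of $X$ has the form $xyz+g(z,w)$. This surface has infinitely many automorphisms, a contradiction. \qed

\subsection{Proof of Corollary~\ref{cor:good}}
A general $X$ is smooth with $e=0$, so $\partial\Orb(X)=\Orb(Y_1)$. Let $E$ be the space of forms $\alpha xw^2+f(y,z,w)$ such that $z^2$ divides $f(y,z,0)$. It is stable under a Borel subgroup, so $GE$ is closed. A general member of $E$ has a $D_5$ point, so $GE=\Orb(Y_1)$. Up to a change of coordinates, the members with $\alpha=0$ are all the surfaces with a triple point. By (S3), the members with $\alpha\ne0$ are all the surfaces with a bad double point. \qed

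\subsection{Proof of Corollary~\ref{cor:degree}}
Let $X$ be general, so that \eqref{eq:dpt} equals $\int_B[\Orb(X)]$. In (1), the preimage of $\Orb(X)$ in $B$ is finite. It consists of the $\deg\mu$ points with fiber $X$, together with the points whose fibers have a bad point. The former have multiplicity one by generic smoothness. The latter are isolated points of an intersection of expected dimension zero, so they have positive multiplicity \cite[Proposition~7.1]{Ful}. This proves (1).

In (2), let $X'$ be the $D_4$ surface with finite automorphism group. Every surface in $\Orb(X')$ has a singular point at which the quadratic part has rank at most $1$, because this is a closed condition. So the family misses $\Orb(X')$, and
\[
0=\int_B(3\Theta_1-\Theta_2)=24\int_B(v_1^2v_2-v_1v_3-15v_4).
\]
Substituting in \eqref{eq:dpt} proves (2).

Semistable surfaces have only $A_1$ and $A_2$ points, and they form an open set \cite{MFK}. So in (3) the family also misses the orbit closure of an $A_3$ surface, and $\int_B(9\Theta_1-\Theta_4)=0$. Together with the previous relation, this gives
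\[
2\int_B(v_1^4+4v_1v_3)=15\int_Bv_4.
\]
Hence $\int_Bv_4$ is even, and (3) follows from (2). \qed

\section{Surfaces with infinite automorphism group}\label{sec:infinite}

In this section we prove Theorem~\ref{thm:infinite}. We need three more subgroups. The subgroup $\lambda_5=(3,1,0,-1)$ fixes $Y_5$, and $\lambda_6=(5,3,2,-1)$ fixes $Y_6$. The torus $T'$ on which $t_4=t_1+t_2+t_3=0$ is the identity component of the stabilizer of $S_{0,0}$. The classes $R$ and $K$ vanish at $\lambda_1,\dots,\lambda_4$, and we have the following values.
\[
\begin{array}{c|cccc}
 & (v_1,v_2,v_3,v_4) & Q & R & K\\ \hline
\lambda_3 & (2,-1,-2,0) & 6 & 0 & 0\\
\lambda_5 & (3,-1,-3,0) & 24 & 40 & 0\\
\lambda_6 & (9,21,-1,-30) & -32 & 480 & 1920\\
T' & (0,v_2,v_3,0) & 5v_3 & 4v_2^2 & -4v_2v_3
\end{array}
\]

\subsection{The four test surfaces}
Let $X$ be a general smooth cubic, the Fermat cubic, a one-nodal cubic, or the four-nodal cubic. Then $X$ is stable \cite{MFK}, so some homogeneous $\SL V$-invariant of positive degree has no zeros on its orbit. The divisor of this invariant on $\Orb(X)$ is supported on the boundary, and its class is a non-zero multiple of $v_1[\Orb(X)]$. By Theorem~\ref{thm:boundary}, the class $v_1[\Orb(X)]$ therefore lies in the rational span of $[\Orb(Y_1)],\dots,[\Orb(Y_4)]$.

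By Theorem~\ref{thm:main}, the classes of these four surfaces $X$ span the same space as the $\Theta_i$. So each $v_1\Theta_i$ is a combination of the $[\Orb(Y_j)]$. By (R1) and (R2), the value $[\Orb(Y_j)](\lambda_i)$ is $0$ for $i\ne j$ and $\eu(N_i)$ for $i=j$. Hence
\[
v_1\Theta_i=c_i\,v_1(\lambda_i)\,[\Orb(Y_i)],
\]
which gives the first four rows of Table~\ref{tab:duval}.

\subsection{The other orbits of codimension five}
Let $X$ be $Y_7$, or $S_{a,b}$ with $(a,b)\ne(0,0)$. Its class vanishes at $\lambda_1,\dots,\lambda_4$ by (R1). These are four independent conditions on the $6$-dimensional space of quintic classes. So $[\Orb(X)]$ is a combination of $v_1R$ and $K$, and we find the coefficients by restricting to $\lambda_5$ and $T'$.

For $\lambda_5$, use the slice of Section~\ref{sec:cone} and its fixed point $n=(y^3,0)$. The weights of $\lambda_5$ are $0,1,\dots,6$ on the sextics and $-6$ on $u$. Every component of $Z_X$ through $n$ also contains $0$, so Lemma~\ref{lem:null} identifies these components.
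\begin{itemize}
\item For $Y_7$, the only component is the set of $(f,u)$ whose sextic is a sixth power. It is smooth at $n$, with tangent weights $0,1,-6$. So $[\Orb(X)](\lambda_5)=2\cdot3\cdot4\cdot5\cdot6=720$.
\item For type $2A_2+A_1$, the only component is the set of $(f,0)$ whose sextic is a cube. It is smooth at $n$, with tangent weights $0,1,2$. So $[\Orb(X)](\lambda_5)=3\cdot4\cdot5\cdot6\cdot(-6)=-2160$.
\item For type $2A_2$, there is no component.
\end{itemize}
Since $(v_1R)(\lambda_5)=120$, the coefficient of $v_1R$ is $6$, $-18$, and $0$ in the three cases.

For $T'$, use the slice at $S_{0,0}=xyz+w^3$ given by
\[
N=\langle x^2w,x^3\rangle\oplus\langle y^2w,y^3\rangle\oplus\langle z^2w,z^3\rangle.
\]
The $i$-th plane has weights $-2t_i$ and $-3t_i$, so $\eu(N)=216v_3^2$. The components of $Z_X$ are closures of one-dimensional orbits. Every such orbit lies in one of the three planes and represents some $S_{a,b}$. So $Z_X$ is empty for $Y_7$. For $S_{a,b}$, it has exactly one component in each plane, by Section~\ref{sec:classification}. The normalization of the $i$-th component is a line of weight $-rt_i$, with $r$ as in Table~\ref{tab:duval}. Thus $[\Orb(S_{a,b})]$ restricts on $T'$ to
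\[
216v_3^2\sum_{i=1}^3\frac1{-rt_i}=-\frac{216}r\,v_2v_3.
\]
The coefficient of $K$ is therefore $0$ for $Y_7$ and $54/r$ for $S_{a,b}$.

\subsection{The Du Val orbits of codimension six}
Let $X$ be $S_{0,0}$, $Y_5$, or $Y_6$. Its orbit closure contains no other orbit of codimension at most $6$. In particular, it does not contain the ruled surface $x^2z+y^2w$, which is fixed by the torus $t=(\alpha,\beta,\beta-\alpha,\alpha-\beta)$. So $[\Orb(X)]$ vanishes on this torus.

The restrictions of $v_1$ and $v_2$ to this torus are algebraically independent. Hence, in the $9$-dimensional space of sextic classes, those that vanish on it form a subspace of dimension at most $5$. By substitution, $Q$, $R$, and $K$ vanish on it. The subspace thus contains the following five classes, which we list with their restrictions.
\[
\begin{array}{c|ccccc}
 & v_2R & (v_3-v_1v_2)Q & v_1^3Q & v_1^2R & v_1K\\ \hline
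T' & 4v_2^3 & 5v_3^2 & 0 & 0 & 0\\
\lambda_3 & 0 & 0 & 48 & 0 & 0\\
\lambda_5 & -40 & 0 & 648 & 360 & 0\\
\lambda_6 & 10080 & 6080 & -23328 & 38880 & 17280
\end{array}
\]
The table shows that these classes form a basis of the subspace, and that an element of it is determined by the four restrictions. By (R1) and (R2), the restrictions of $[\Orb(X)]$ are
\[
(216v_3^2,0,0,0),\qquad(0,0,-4320,0),\qquad(0,0,0,51840)
\]
for $S_{0,0}$, $Y_5$, and $Y_6$, respectively. Indeed, the slice of Section~\ref{sec:cone} shows that the normal weights at $Y_5$ are $2,3,4,5,6,-6$. The normal space at $Y_6$ has basis $yz^2$, $yzw$, $z^2w$, $yw^2$, $zw^2$, $w^3$, with weights $2,5,6,8,9,12$. Solving the triangular system completes Table~\ref{tab:duval}.

\subsection{Cones and non-normal surfaces}
The remaining orbit closures are images of homogeneous vector bundles, as in Kempf's collapsing construction \cite{Kem}, or of hypersurfaces in such bundles.

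For each row of Table~\ref{tab:rest}, let $E\subset W$ be spanned by the listed monomials and all those obtained from them by repeatedly replacing a variable with a later one in the order $x,y,z,w$. It is stable under the group $P$ of block upper triangular matrices with the listed block sizes. Let $S_P\subset S_4$ be the Weyl group of $P$. We claim that
\begin{equation}\label{eq:collapse}
[\Orb(X)]=\sum_{\sigma\in S_4/S_P}\sigma\left(\frac{\chi\cdot\prod_{m\notin E}[m]}{\prod_{i<j}'(t_j-t_i)}\right).
\end{equation}
The product in the numerator runs over the cubic monomials outside $E$, and the product in the denominator runs over the pairs $i<j$ in different blocks.

\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}
\toprule
Surface & Generators of $E$ & Blocks & $\chi$ & Codimension\\
\midrule
$xz^2+yw^2$ & $xz^2$ & $2,2$ & $1$ & 6\\
$xw^2+yzw+z^3$ & $xw^2,\ yzw,\ z^3$ & $1,1,1,1$ & $1$ & 7\\
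$w(xy+z^2+w^2)$ & $x^2w$ & $3,1$ & $1$ & 7\\
$w(xy+z^2)$ & $x^2w$ & $3,1$ & $2v_1-4t_4$ & 8\\
$w(xw+yz)$ & $xw^2,\ y^2w$ & $1,2,1$ & $1$ & 8\\
$f(y,z,w)$, smooth or nodal curve & $y^3$ & $1,3$ & $d\,t_1$ & 8\\
$yw^2+z^3$ & $yw^2,\ z^3$ & $1,1,1,1$ & $1$ & 9\\
$w(yz+w^2)$ & $y^2w$ & $1,2,1$ & $1$ & 9\\
$yzw$ & $y^2w$ & $1,2,1$ & $(v_1+2t_1-3t_4)/3$ & 10\\
$w(yw+z^2)$ & $yw^2,\ z^2w$ & $1,1,1,1$ & $1$ & 10\\
$z^3+w^3$ & $z^3$ & $2,2$ & $1$ & 12\\
$zw^2$ & $zw^2$ & $2,1,1$ & $1$ & 13\\
$w^3$ & $w^3$ & $3,1$ & $1$ & 16\\
\bottomrule
\end{tabular}
\medskip
\caption{Cubic surfaces that are not Du Val. In the sixth row, $f$ is irreducible, and $d=4$ if $j(f)=0$, $d=6$ if $j(f)=1728$, and $d=12$ otherwise.}
\label{tab:rest}
\end{table}

To prove the claim, let $Z\subset E$ be the closure of the $P$-orbit of the listed equation. In the rows with $\chi=1$, a general member of $E$ is brought to the listed form by an element of $P$, so $Z=E$. In the other three rows, $Z$ is a hypersurface in $E$, and its class is the weight of its equation.
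\begin{itemize}
\item For $w(xy+z^2)$, the equation is the determinant of the quadric. Its weight is $\sum_{i=1}^4(v_1-t_4-2t_i)=2v_1-4t_4$.
\item For $yzw$, it is the determinant of the conic. Its weight is $\sum_{i=2}^4(v_1-t_4-2t_i)=v_1+2t_1-3t_4$.
\item For $f(y,z,w)$, it is an invariant of ternary cubics of degree $d$: one of Aronhold's invariants $I_4$ and $I_6$, or a combination of $I_4^3$ and $I_6^2$. Its weight is $d\,t_1$.
\end{itemize}

The map $G\times^PZ\to W$ is proper, with image $\Orb(X)$. In every row except that of $yzw$, the surface determines the flag, as follows. When the flag includes a line, it is the singular line, or the intersection of the two planes for $zw^2$. When it includes a plane, this is the planar component of greatest multiplicity if the surface is reducible, and the plane whose double is a tangent cone otherwise. When it includes a point, this is the vertex if the surface is a cone, and the unique point whose tangent cone is a double plane otherwise. So the map is birational onto its image. For $yzw$ there are three choices of plane, and the map has degree $3$; this accounts for the factor $1/3$ in $\chi$.

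Finally, regard $G\times^PZ$ as a subvariety of $G/P\times W$. Over the base point of $G/P$, its class restricts to the class of $Z$ in $E$ multiplied by $\prod_{m\notin E}[m]$. The tangent weights of $G/P$ at that point are the $t_j-t_i$ with $i<j$ in different blocks. The localization formula on $G/P$ now gives \eqref{eq:collapse}. This completes the proof of Theorem~\ref{thm:infinite}. \qed

\end{document}
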